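\documentclass[a4paper,11pt]{article}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\lo}{\otimes^{L}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\D}{\mathrm D}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title{Auslander classes, Bass classes and Foxby's theorem for Gorenstein dimensions}
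\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Using the permutation of factors in a tensor square, we determine the intersection of the Auslander class and the Bass class of a semidualizing complex. The same argument shows that if a complex over a commutative noetherian ring has finite Gorenstein flat dimension and finite Gorenstein injective dimension, then the ring is Gorenstein at every prime in the small support of the complex. Neither finite generation nor a dualizing complex is required.
\end{abstract}

\section*{Introduction}

Suppose that a nonzero finitely generated module over a noetherian local ring has finite Gorenstein projective dimension and finite Gorenstein injective dimension. Is the ring Gorenstein? We show that it is. Theorem \ref{main} gives the corresponding statement for arbitrary bounded complexes over arbitrary commutative noetherian rings.

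For the classical homological dimensions this is a theorem of Foxby, see \cite{F1} and, for the version without finite generation, \cite{F2}. Holm \cite{H1} showed that either one of the two dimensions may be replaced by its Gorenstein analog, provided that the other one stays classical. Foxby and Frankild \cite{FF} showed that for a cyclic module the finiteness of the Gorenstein injective dimension suffices. Other restrictions on rings admitting modules of finite Gorenstein dimensions are given in \cite{T} and \cite{DMT}, and the subject is surveyed in \cite{CFoH}. We have not found in the literature the general case, in which both dimensions are the Gorenstein ones.

Over a ring with a dualizing complex $D$, the Gorenstein dimensions of a complex $M$ are controlled by the morphisms
\begin{equation}
M\to \RHom(D,D\lo M), \qquad D\lo \RHom(D,M)\to M ,
\label{0}
\end{equation}
see \cite{AF} and \cite{CFrH}. If both dimensions are finite, then both morphisms are isomorphisms. In other words, $D$ behaves on $M$ as if it were invertible. Now it is well known that on the square of an invertible object the permutation of factors acts by a scalar (see e.~g. \cite{D}). Our observation is that a single $M$ for which \eqref{0} are isomorphisms is enough to draw this conclusion over the residue field. It follows that $D$ has only one generator, which is the Gorenstein property.

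Section \ref{perm} contains this argument in the setting of closed symmetric monoidal categories, followed by two examples. In the category of modules it shows that an artinian local ring is Gorenstein as soon as it has a nonzero reflexive module whose Matlis dual embeds in a free module (Theorem \ref{art}). No vanishing of $\Ext$ is assumed there. In the derived category it describes the intersection of the Auslander class and the Bass class of any semidualizing complex (Theorem \ref{AB}).

Section \ref{fox} treats the Gorenstein dimensions. We work with the injective hull of a residue field in place of a dualizing complex. The proof has two steps. First we show that the analogs of \eqref{0} become isomorphisms after tensoring with a Koszul complex. This holds for the localization of $M$ in the flat case and for its colocalization in the injective case. Then we choose a prime at which the two resulting complexes coincide.

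\subsection*{Notations}
\noindent
$R$ is a commutative noetherian ring, and $k(\p)$ is the residue field at a prime $\p$.

\smallskip\noindent
$\D(R)$ is the unbounded derived category of all $R$-modules. Complexes are graded cohomologically. A complex is called \emph{bounded} if its cohomology is bounded.

\smallskip\noindent
We regard $\D(R_\p)$ as a full subcategory of $\D(R)$. The inclusion has the left adjoint $M\mapsto M_\p$ and the right adjoint $M\mapsto M^\p=\RHom_R(R_\p,M)$.

\smallskip\noindent
For $M\in\D(R)$ the \emph{small support} is $\supp M=\{\p \mid k(\p)\lo M\neq 0\}$. It is empty only if $M=0$ (\cite{N}). For a finitely generated module it is the usual support.

\smallskip\noindent
For a bounded complex $K$ of finitely generated free modules, $K^\vee$ is the dual complex.

\section{The permutation of factors}\label{perm}

\subsection{The unit and the counit}

Let $\Cc$ be a closed symmetric monoidal category with inner Hom denoted by $[\ ,\ ]$, and fix an object $D$. The adjoint functors $D\otimes\,\cdot\,$ and $[D,\,\cdot\,]$ come with a unit and a counit
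\[
\eta_M\colon M\to [D,D\otimes M],\qquad \varepsilon_M\colon D\otimes[D,M]\to M .
\]
Let $\sigma\colon D\otimes D\to D\otimes D$ be the permutation of factors.

\begin{definition}
A \emph{point} of $\Cc$ is a strong symmetric monoidal functor $F$ from $\Cc$ to the category of graded vector spaces over a field, with the Koszul sign rule. The spaces may have infinite dimension.
\end{definition}

We shall use two kinds of points. If $R$ is local with residue field $k$, then $k\otimes_R\,\cdot\,$ is a point of the category of $R$-modules. For any $R$ and any prime $\p$, the K\"unneth formula shows that
\begin{equation}
F_\p(M)=H^*(k(\p)\lo M)
\label{pt}
\end{equation}
is a point of $\D(R)$.

\begin{lemma}
Suppose that $\eta_M$ is an isomorphism. Then for every morphism $f\colon D\otimes N\to M$ there is a morphism $h\colon D\otimes N\to M$ such that
\begin{equation}
\id_D\otimes h=(\id_D\otimes f)\circ(\sigma\otimes\id_N)
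\label{swap}
\end{equation}
as morphisms $D\otimes D\otimes N\to D\otimes M$.
\label{h}
\end{lemma}

\begin{proof}
Let $X$ be any object. The adjunction
\[
\Hom(D\otimes X,D\otimes M)=\Hom(X,[D,D\otimes M])
\]
takes $\id_D\otimes h$ to $\eta_M\circ h$. Since $\eta_M$ is invertible, every morphism $D\otimes X\to D\otimes M$ is of the form $\id_D\otimes h$. Apply this to $X=D\otimes N$ and to the right hand side of \eqref{swap}.
\end{proof}

\begin{prop}
Let $F$ be a point of $\Cc$. Suppose that $\eta_M$ is an isomorphism and that $F(f)\ne0$ for some morphism $f\colon D\otimes N\to M$. Then $F(D)$ has total dimension one.

In particular, this is the case if $\eta_M$ and $\varepsilon_M$ are isomorphisms and $F(M)\neq0$.
\label{one}
\end{prop}

\begin{proof}
Take $h$ from Lemma \ref{h} and apply $F$ to \eqref{swap}. For all homogeneous $x,y\in F(D)$ and $n\in F(N)$ we get the equality
\begin{equation}
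x\otimes F(h)(y\otimes n)=(-1)^{|x||y|}\,y\otimes F(f)(x\otimes n)
\label{xy}
\end{equation}
in $F(D)\otimes F(M)$. Choose homogeneous $x$ and $n$ such that $m=F(f)(x\otimes n)$ is nonzero. Then $x\ne0$. Let $\lambda$ be a linear functional on $F(M)$ with $\lambda(m)=1$. Applying $\lambda$ to the second factor in \eqref{xy}, we see that every homogeneous $y$ is a multiple of $x$.

For the last statement take $N=[D,M]$ and $f=\varepsilon_M$.
\end{proof}

\subsection{Reflexive modules over artinian rings}

In this subsection $R$ is an artinian local ring with residue field $k$, and $E$ is the injective hull of $k$. Put $M^*=\Hom(M,R)$. A module is \emph{reflexive} if the canonical map $M\to M^{**}$ is bijective.

\begin{theorem}
Suppose that there is a nonzero finitely generated reflexive $R$-module $M$ such that $\Hom(M,E)$ embeds in a free module. Then $R$ is Gorenstein.
\label{art}
\end{theorem}

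\begin{proof}
Let $\Cc$ be the category of $R$-modules and let $D=E$. Since $\Hom(E,E)=R$, we have $\Hom(E\otimes M,E)=M^*$. By Matlis duality the map
\[
E\otimes M\to\Hom(M^*,E),\qquad e\otimes m\mapsto(\varphi\mapsto\varphi(m)e),
\]
is bijective. It gives
\[
\Hom(E,E\otimes M)=\Hom(M^*,\Hom(E,E))=M^{**},
\]
and this identification turns $\eta_M$ into the canonical map $M\to M^{**}$. Thus $\eta_M$ is an isomorphism.

The module $\Hom(M,E)$ is finitely generated, so it embeds in some $R^n$. The Matlis dual of this embedding is a surjection $f\colon E\otimes R^n\to M$. By Nakayama's lemma $k\otimes f\neq0$. Proposition \ref{one} shows that $k\otimes E$ is one-dimensional. Its Matlis dual is the socle $\Hom(k,R)$, so $R$ is Gorenstein.
\end{proof}

It is not enough to require that both $M$ and $\Hom(M,E)$ embed in free modules, because $M=k$ always has this property.

\subsection{Auslander and Bass classes}

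A bounded complex $C$ with finitely generated cohomology is \emph{semidualizing} if the canonical morphism $R\to\RHom(C,C)$ is an isomorphism. We take $\Cc=\D(R)$ and $D=C$.

\begin{definition}[\cite{AF,C}]
The \emph{Auslander class} $\Ac_C$ consists of the bounded complexes $M$ such that $C\lo M$ is bounded and $\eta_M$ is an isomorphism. The \emph{Bass class} $\Bc_C$ consists of the bounded complexes $M$ such that $\RHom(C,M)$ is bounded and $\varepsilon_M$ is an isomorphism.
\end{definition}

Both classes are triangulated subcategories of $\D(R)$. Let $U_C$ be the set of primes $\p$ such that $C_\p$ is isomorphic to a shift of $R_\p$. It is open, because $H^*(C)$ is finitely generated.

\begin{theorem}
A bounded complex $M$ belongs to $\Ac_C\cap\Bc_C$ if and only if $\supp M\subset U_C$.
\label{AB}
\end{theorem}

\begin{proof}
Let $M\in\Ac_C\cap\Bc_C$ and $\p\in\supp M$. Proposition \ref{one}, applied to the point \eqref{pt}, shows that $F_\p(C)$ is one-dimensional. Hence the minimal free resolution of $C_\p$ consists of one free module of rank one, and $\p\in U_C$.

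Conversely, suppose that $\supp M\subset U_C$. Write $U_C$ as a union of open sets $\Spec R_{f_1},\dots,\Spec R_{f_r}$ such that $C_{f_i}$ is a shift of $R_{f_i}$. Consider the complex
\[
Z=\bigotimes_{i=1}^r\,(R\to R_{f_i}),
\]
which starts in degree zero. Its small support is the complement of $U_C$. Therefore $Z\otimes M$ has empty small support and vanishes in $\D(R)$. It follows that $M$ lies in the triangulated subcategory generated by the complexes $M_f$, where $f$ runs through the nonempty products of the $f_i$. For such an $f$ the complex $C_f$ is a shift of $R_f$, and for every $Y\in\D(R_f)$ we have
\[
C\lo_R Y=C_f\lo_{R_f}Y,\qquad \RHom_R(C,Y)=\RHom_{R_f}(C_f,Y).
\]
So each $M_f$ belongs to $\Ac_C\cap\Bc_C$, and then so does $M$.
\end{proof}

\section{Foxby's theorem}\label{fox}

\subsection{Gorenstein dimensions}

We recall the definitions, see \cite{CFoH} and \cite{CFrH}.

\begin{definition}
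A module is \emph{Gorenstein flat} if it is a module of cycles in an acyclic complex $Q$ of flat modules such that $J\otimes Q$ is acyclic for every injective module $J$.

A module is \emph{Gorenstein injective} if it is a module of cycles in an acyclic complex $I$ of injective modules such that $\Hom(J,I)$ is acyclic for every injective module $J$.

A module is \emph{Gorenstein projective} if it is a module of cycles in an acyclic complex $P$ of projective modules such that $\Hom(P,P')$ is acyclic for every projective module $P'$.

A complex has \emph{finite Gorenstein flat (injective, projective) dimension} if it is isomorphic in $\D(R)$ to a complex of Gorenstein flat (injective, projective) modules with finitely many nonzero terms.
\label{G}
\end{definition}

We shall use the following known results.

\begin{prop}
\begin{enumerate}
\item {\rm(\cite{BCE})} If $G$ is a module of cycles in an acyclic complex of injective modules, then $\Ext^{>0}(Q,G)=0$ for every flat module $Q$.
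\item {\rm(\cite{H2})} If $R$ has finite Krull dimension, then every Gorenstein projective module is Gorenstein flat.
\item {\rm(\cite{CFrH})} Suppose that $R$ has a dualizing complex $D$. A bounded complex has finite Gorenstein flat dimension if and only if it belongs to $\Ac_D$. It has finite Gorenstein injective dimension if and only if it belongs to $\Bc_D$.
\end{enumerate}
\label{known}
\end{prop}

The first statement is a special case of the theorem of \cite{BCE} that an acyclic complex of cotorsion modules has cotorsion cycles. We need it only for $Q=R_\p$. The other two statements are used only in the corollaries.

\begin{theorem}
Let $R$ be a commutative noetherian ring. Let $M$ be a complex of finite Gorenstein flat dimension and finite Gorenstein injective dimension. Then $R_\p$ is Gorenstein for every $\p\in\supp M$.
\label{main}
\end{theorem}

The small support cannot be replaced by the set of $\p$ with $M_\p\neq0$. Indeed, the field of fractions of any domain is both flat and injective.

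The theorem is proved in Subsection \ref{end}. We first list its consequences. The first one, with $S=R$, answers the question from the introduction.

\begin{corollary}
Let $R\to S$ be a local homomorphism of noetherian local rings and let $M$ be a nonzero finitely generated $S$-module. Suppose that, as an $R$-module, $M$ has finite Gorenstein injective dimension and finite Gorenstein projective or Gorenstein flat dimension. Then $R$ is Gorenstein.
\end{corollary}

\begin{proof}
By the second part of Proposition \ref{known}, the Gorenstein flat dimension of $M$ is finite in either case. Let $\m$ be the maximal ideal of $R$. Nakayama's lemma over $S$ gives $M/\m M\neq0$, so $\m\in\supp M$ and Theorem \ref{main} applies.
\end{proof}

In the presence of a dualizing complex there is no further restriction on $M$.

\begin{corollary}
Suppose that $R$ has a dualizing complex. A bounded complex $M$ has finite Gorenstein flat dimension and finite Gorenstein injective dimension if and only if $R_\p$ is Gorenstein for every $\p\in\supp M$.
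\end{corollary}

\begin{proof}
A dualizing complex $D$ is semidualizing, and $U_D$ is the set of primes at which $R$ is Gorenstein. Combine Theorem \ref{AB} with the third part of Proposition \ref{known}.
\end{proof}

\subsection{The injective hull}

Fix a prime $\p$. Put $A=R_\p$ and $k=k(\p)$. Let $E$ be the injective hull of $k$ over $A$. It is also injective over $R$, and $\Hom_A(E,E)$ is the completion $\widehat A$. Let $K$ be the Koszul complex over $A$ on a finite set of generators of $\p$. In this subsection unadorned tensor products and Homs are taken over $A$.

We take $\Cc=\D(A)$ and $D=E$. Choose a projective resolution $P$ of $E$ over $A$. For a complex $Y$ of $A$-modules put
\[
\begin{split}
\Phi(Y)&=\cone\bigl(\eta_Y\colon Y\to\Hom(P,P\otimes Y)\bigr),\\
\Psi(Y)&=\cone\bigl(\varepsilon_Y\colon P\otimes\Hom(P,Y)\to Y\bigr).
\end{split}
\]
These formulas define exact endofunctors of $\D(A)$. Since $K$ is a finite complex of finitely generated free modules, we have
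\begin{equation}
\Phi(K\otimes Y)\cong K\otimes\Phi(Y),\qquad \Psi(K\otimes Y)\cong K\otimes\Psi(Y).
\label{K}
\end{equation}

The next two statements adapt to $E$ the standard arguments for a dualizing complex, compare \cite{AF} and \cite{CFrH}.

\begin{lemma}
For a flat $A$-module $Q$ we have $K\otimes\Phi(Q)=0$. For an injective $A$-module $J$ we have $K\otimes\Psi(J)=0$.
\label{base}
\end{lemma}

\begin{proof}
The cohomology of $K$ has finite length, so
\begin{equation}
K\otimes\eta_A\colon\ K\to K\otimes\widehat A=\RHom(K^\vee\otimes E,E)
\label{hom1}
\end{equation}
is an isomorphism. For the same reason so is
\begin{equation}
K^\vee\otimes\eta_A\colon\ K^\vee\to K^\vee\otimes\widehat A=\RHom(K\otimes E,E).
\label{hom2}
\end{equation}

Let $L$ be one of the complexes $K\otimes E$ and $K^\vee\otimes E$. Its cohomology is artinian and is annihilated by $\p$, hence has finite length. So $L$ has a bounded above resolution by finitely generated free modules. The evaluation morphisms
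\begin{align}
\RHom(L,E)\otimes Q&\to\RHom(L,E\otimes Q),\label{ev1}\\
L\lo\Hom(E,J)&\to\Hom(\RHom(L,E),J)\label{ev2}
\end{align}
may be computed with this resolution, and then they are bijective term by term.

The morphism $K\otimes\eta_Q$ is the composition of \eqref{hom1}, tensored by $Q$, with \eqref{ev1} for $L=K^\vee\otimes E$. The morphism $K\otimes\varepsilon_J$ is the composition of \eqref{ev2} for $L=K\otimes E$ with the map
\[
\Hom(\RHom(K\otimes E,E),J)\to\Hom(K^\vee,J)=K\otimes J
\]
induced by \eqref{hom2}. Thus both are isomorphisms.
\end{proof}

\begin{prop}
Let $M\in\D(R)$.
\begin{enumerate}
\item If $M$ has finite Gorenstein flat dimension, then $\Phi(K\otimes M_\p)=0$.
\item If $M$ has finite Gorenstein injective dimension, then $\Psi(K\otimes M^\p)=0$.
\end{enumerate}
\label{van}
\end{prop}

\begin{proof}
Both expressions are exact functors of $M$. So we may assume that $M$ is a single module $G$, which is Gorenstein flat in the first case and Gorenstein injective in the second. Let $K$ be concentrated in degrees $-c,\dots,0$. We use \eqref{K} throughout.

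{\bf 1.} The acyclic complex from Definition \ref{G} breaks into exact sequences
\[
0\to G_n\to Q_n\to G_{n-1}\to0,\qquad n\in\mathbb Z,
\]
with $Q_n$ flat over $R$ and $G_0=G$. Localize them at $\p$. By Lemma \ref{base} the middle terms are annihilated by $K\otimes\Phi$, so
\begin{equation}
K\otimes\Phi(G_\p)\cong K\otimes\Phi((G_n)_\p)[n]\qquad\text{for all } n\in\mathbb Z.
\label{sh1}
\end{equation}
The complex $E\otimes_R Q$ is acyclic, hence $\Tor^R_{>0}(E,G_n)=0$. This means that $E\lo(G_n)_\p$ is a module. Therefore both the source and the target of $\eta_{(G_n)_\p}$ have cohomology only in degrees $\geqslant0$. It follows that the right hand side of \eqref{sh1} has cohomology only in degrees $\geqslant -c-1-n$. Letting $n\to-\infty$ we get the first statement.

{\bf 2.} Now we have exact sequences
\[
0\to G_n\to I_n\to G_{n-1}\to0,\qquad n\in\mathbb Z,
\]
with $I_n$ injective over $R$ and $G_0=G$. Each $I_n^\p=\Hom_R(A,I_n)$ is an injective $A$-module. Lemma \ref{base} gives
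\begin{equation}
K\otimes\Psi(G^\p)\cong K\otimes\Psi(G_n^\p)[n]\qquad\text{for all } n\in\mathbb Z.
\label{sh2}
\end{equation}
By the first part of Proposition \ref{known}, the complex $G_n^\p$ is a module. The complex $\Hom_R(E,I)$ is acyclic, hence
\[
\RHom_A(E,G_n^\p)=\RHom_R(E,G_n)
\]
is a module as well. Therefore both the source and the target of $\varepsilon_{G_n^\p}$ have cohomology only in degrees $\leqslant0$. It follows that the right hand side of \eqref{sh2} has cohomology only in degrees $\leqslant-n$. Letting $n\to+\infty$ we get the second statement.
\end{proof}

\subsection{The choice of a prime}\label{end}

The two parts of Proposition \ref{van} concern different complexes, whereas Proposition \ref{one} requires a single one. The following lemma removes this difficulty.

\begin{lemma}
Let $M\in\D(R)$ and let $\p$ be a maximal element of $\supp M$ with respect to inclusion. Then $K\otimes_A M_\p\cong K\otimes_A M^\p$ in $\D(A)$.
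\label{max}
\end{lemma}

\begin{proof}
Let $K_R$ be the Koszul complex over $R$ on the chosen generators of $\p$, and put $X=K_R\otimes_R M$. Since $K_R$ is a finite complex of finitely generated free modules,
\[
X_\p\cong K\otimes_AM_\p,\qquad X^\p\cong K\otimes_A M^\p .
\]
By the K\"unneth formula, $\supp X$ consists of the primes in $\supp M$ which contain $\p$. So $\supp X=\{\p\}$.

Apply $k(\q)\lo_R\,\cdot\,$ to the morphism $X\to X_\p$. If $\q\subset\p$, the result is an isomorphism because $k(\q)$ is an $A$-module. For any other $\q$ both sides vanish. The cone of $X\to X_\p$ thus has empty small support, so this morphism is an isomorphism. Hence $X$ belongs to the full subcategory $\D(A)$, and the morphism $X^\p\to X$ is an isomorphism too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $R$ is noetherian, every element of $\supp M$ is contained in a maximal element of $\supp M$. Localizations of a Gorenstein ring are Gorenstein. So we may assume that $\p$ is maximal in $\supp M$.

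Put $X=K\otimes_A M_\p$. By Proposition \ref{van} and Lemma \ref{max} we have $\Phi(X)=0$ and $\Psi(X)=0$. That is, $\eta_X$ and $\varepsilon_X$ are isomorphisms for the object $D=E$ of $\D(A)$.

Consider the point $F=H^*(k\lo_A\,\cdot\,)$ of $\D(A)$. The space $F(X)=F(K)\otimes F(M_\p)$ is nonzero because $\p\in\supp M$. Proposition \ref{one} now shows that $F(E)=\Tor^A_*(k,E)$ has total dimension one. On the other hand,
\[
\Hom_A(\Tor^A_i(k,E),E)=\Ext^i_A(k,\widehat A)=\Ext^i_A(k,A).
\]
Thus $\Ext^i_A(k,A)$ is nonzero for exactly one $i$. So $A$ has finite injective dimension over itself, that is, $A$ is Gorenstein.
\end{proof}

\end{document}
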